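\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\st}[2]{\par\smallskip\noindent(#1)\quad\textit{#2}\par\smallskip}
\newcommand{\hd}[1]{\par\medskip\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\textit{Proof.}\ }
\newcommand{\sq}{\sqsubseteq}
\newcommand{\Th}{\mathrel{\Theta}}
\begin{document}

\title{Glued Sums of Modular Lattices without Chain Conditions, and Their Skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrmann proved that a modular lattice of finite length is the $S$-glued sum of
its maximal atomistic intervals. We determine exactly which modular lattices
have such a decomposition into relatively complemented pieces, show that it is
unique, and show that outside this class the pieces do not determine the
lattice. We then ask which index lattices $S$ occur. For modular lattices whose
intervals have finite length, the bounded $S$ that occur are precisely the
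complete lattices. On the other hand, there is a lattice of length at most $99$
that occurs for no modular lattice of finite length. A question of Worley on
locally finite skeletons is also answered in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Herrmann [10] extended the Hall--Dilworth gluing of two lattices to families
$L_x\ (x\in S)$ indexed by a lattice $S$. His main theorem represents a modular
lattice $M$ of finite length as the $S$-glued sum of its maximal atomistic
intervals, where $S$ is the skeleton $S(M)$. Two questions arise: how far can
the hypothesis on $M$ be relaxed, and which lattices $S$ occur?

As to the first, Bandelt [3] recast the decomposition in terms of tolerance
relations, Cz\'edli [6] showed that the blocks of any lattice tolerance form a
lattice, and Day and Herrmann [7] developed a general theory of gluing along
tolerances. Worley [11] proved the decomposition, together with its uniqueness,
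for modular lattices that are \emph{locally finite with finite covers}: all
intervals are finite, and each element has finitely many upper and lower
neighbors. As to the second, all finite lattices and all modular lattices of
finite length are skeletons of modular lattices of finite length
[10; Thms.~7.2, 7.3]. This leaves open whether every lattice of finite length is
such a skeleton. Worley [11; sec.~3] asks the corresponding question for his
class.

Let $M$ be any modular lattice. Its \emph{blocks} are its maximal relatively
complemented convex sublattices. They form a lattice $S(M)$, the
\emph{skeleton}; for $M$ of finite length these are Herrmann's notions
(section~3). We call $M$ \emph{layered} if for all $a\leqq b$ there is a finite
chain $a=a_0\leqq\dots\leqq a_n=b$ in which every $[a_{i-1},a_i]$ is
complemented. Glued systems over an arbitrary lattice, and \emph{reduced}
systems, are defined in section~1.

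\hd{Main Theorem.}
\begin{itemize}
\item[(a)] \textit{A lattice $M$ is an $S$-glued sum of relatively complemented
modular lattices, for some $S$, if and only if it is modular and layered. It is
then the $S(M)$-glued sum of its blocks. Up to renaming the indices, no other
reduced system of such lattices has the sum $M$.}
\item[(b)] \textit{There are two non-isomorphic completely distributive lattices
with descending chain condition which have the same blocks and the same
skeleton.}
\item[(c)] \textit{A bounded lattice is the skeleton of a modular lattice whose
intervals have finite length if and only if it is complete.}
\item[(d)] \textit{There is a countable lattice of length at most $99$ which is
not the skeleton of any modular lattice of finite length.}
\end{itemize}

Part (a) covers every modular lattice whose intervals have finite length, with
no condition on the number of neighbors. It also covers lattices that contain
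infinite intervals of infinite length, such as the submodule lattice of any
module over an artinian ring. Blocks need have neither atoms nor bounds. By (b),
the decomposition theorem for \emph{all} modular lattices is false, and no other
way of forming a sum from the blocks and the skeleton can repair it. Parts (c)
and (d) concern the second question, and theorem~4.3 answers Worley's version of
it in the negative.

Sections 1 and 2 follow the outline of [10] and overlap with the framework of
[7]. We give full proofs because the inductions in [10] need chain conditions.
The main work is in (d), which rests on a finite lattice of length at most $99$
that cannot be join-embedded in any complemented modular lattice of a prescribed
length (theorem~5.3). Its proof uses two ideas from combinatorics: the rank
argument of Haemers [8] and the random tensor products of Alon and Szegedy [1].
We have not determined the least length for which (d) holds. It lies between $3$
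and $99$.

\section{$S$-glued systems of lattices}

A lattice has \emph{finite length} if the sizes of its chains are bounded. Let
$S=(S,\vee,\wedge)$ be an arbitrary lattice and let $L_x\ (x\in S)$ be arbitrary
lattices, with orders $\leqq_x$ and operations $+_x$, $\cdot_x$. We call the
family an \emph{$S$-glued system} if the following hold for all $x,y\in S$.

\st{1}{If $x\leqq y$, then $L_x\cap L_y$ is either empty, or both a filter of
$L_x$ and an ideal of $L_y$.}
\st{2}{If $x\leqq y$, then $\leqq_x$ and $\leqq_y$ agree on $L_x\cap L_y$.}
\st{3}{If $x\leqq y$, then there is a chain $x=x_0\leqq\dots\leqq x_n=y$ with
$L_{x_{i-1}}\cap L_{x_i}\neq\emptyset$ for all $i$.}
\st{4}{$L_x\cap L_y\subseteq L_{x\wedge y}\cap L_{x\vee y}$.}

For $S$ of finite length, (3) just says that $L_x$ meets $L_y$ whenever
$x\prec y$, so these are the axioms of [10]. They are self-dual, and we use the
duals of their consequences freely.

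\st{5}{If $x\leqq z\leqq y$, then $L_x\cap L_y\subseteq L_z$.}
\st{6}{If $a\leqq_x b$ and $a\in L_y$, then $a\leqq_{x\vee y}b$.}
\st{7}{If $a,b\in L_x\cap L_y$, then $a+_xb=a+_yb$.}

\textit{Proof of (5)--(7).} For (5), induction along a chain from $x$ to $z$ as
in (3) reduces us to the case $L_x\cap L_z\ne\emptyset$. Let $a\in L_x\cap L_y$,
and choose $c$ in the filter $L_x\cap L_z$ of $L_x$ with $a\leqq_x c$. By (1) and
(2), $c\in L_y$ and $a\leqq_y c$. Since $L_z\cap L_y$ is an ideal of $L_y$
containing $c$, it contains $a$.

In (6) we have $a\in L_x\cap L_{x\vee y}$ by (4), and (1) and (2) apply.
Statement (7) follows from (1) and (2) if $x\leqq y$. In general, compare both
sides with $a+_{x\vee y}b$, using (4). \qed

\smallskip
A subset of $\bigcup L_x$ is a \emph{clique} if any two of its elements lie in a
common $L_x$. The system is \emph{reduced} if $L_x\subseteq L_y$ implies $x=y$,
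and every clique is contained in some $L_x$.

For $S$ of finite length the second condition is automatic. Indeed, by (4) and
(5) the set $\{x\mid a\in L_x\}$ is then an interval $[s_a,t_a]$. For $a,b$ in a
clique we have $s_a\leqq t_b$, so the supremum of the $s_a$ lies in all these
intervals.

\section{$S$-glued sums of lattices}

Write $a\sq b$ if $a\leqq_x b$ for some $x$. A \emph{path} of length $n$ is a
sequence $a_0\sq\dots\sq a_n$. The \emph{$S$-glued sum} is the set
$L=\bigcup L_x$, where $a\leqq b$ means that there is a path from $a$ to $b$.

\hd{Theorem 2.1.} \textit{The sum $L$ of an $S$-glued system is a lattice
$(L,+,\cdot)$, and every $L_x$ is a convex sublattice of $L$.}

\smallskip
We prove the theorem through the following statements.

\st{8}{Let $a=a_0\sq\dots\sq a_n=b$ with $a\in L_x$ and $b\in L_y$. Then
$b\in L_{x\vee y}$ and $a\in L_{x\wedge y}$. If $x\leqq y$, there are
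$x_i\in[x,y]$ with $a_{i-1}\leqq_{x_i}a_i$ for all $i$.}
\st{9}{If $a\leqq c\leqq b$ and $a,b\in L_x$, then $c\in L_x$ and
$a\leqq_x c\leqq_x b$.}
\st{10}{Let $x\leqq z\leqq y$ and $L_x\cap L_z\neq\emptyset$. If $b\in L_x$,
$e\in L_y$ and $b\leqq e$, then $b\leqq w\leqq e$ for some $w\in L_x\cap L_z$.}
\st{11}{For $b,c\in L_x$, the element $b+_xc$ is the supremum of $b$ and $c$ in
$L$.}
\st{12}{If $a\sq b$ and $a\sq c$, then $b+c$ exists and $a\sq b+c$.}
\st{13}{All joins $a+c$ exist, and $a\sq b$ implies $a+c\sq b+c$.}
\st{14}{If $a\in L_x$ and $b\in L_y$, then $a+b\in L_{x\vee y}$.}

By (9), the relation $\leqq$ is antisymmetric and each $L_x$ is convex and
carries the induced order. So (11), (13) and their duals give the theorem.

\smallskip
\textit{Proof of (8)--(14).} (8): Applying (6) to the steps in ascending order,
we obtain indices $x=x_0\leqq x_1\leqq\dots\leqq x_n$ with
$a_{i-1}\leqq_{x_i}a_i$. By (4), $b\in L_y\cap L_{x_n\vee y}$, so
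$b\in L_{x\vee y}$ by (5). Dually $a\in L_{x\wedge y}$. Applying the dual of (6)
to the steps in descending order replaces $x_i$ by $x_i\wedge y$, which lies in
$[x,y]$ if $x\leqq y$.

(9): Apply (8), with $y=x$, to a path from $a$ to $b$ through $c$.

(10): We use induction on the length of a path from $b$ to $e$, for all $x,z,y$
at once. If $b=e$, take $w=b$ by (5). Otherwise, by (8), the path begins with
$b\leqq_u b_1$ for some $u\in[x,y]$. Choose $w_0\in L_x\cap L_z$ with
$b\leqq_x w_0$. Then $w_0\in L_u$ by (1), and $w_0\in L_{u\vee z}$ by (4). So the
induction hypothesis applies to $u\leqq u\vee z\leqq y$. It yields
$w_1\in L_u\cap L_{u\vee z}$ with $b_1\leqq w_1\leqq e$.

Put $w=w_0\cdot_u w_1$. By (9), $b\leqq_u w_0$ and $b\leqq_u w_1$, so
$b\leqq w\leqq e$. The ideal $L_x\cap L_u$ of $L_u$ contains $w_0$, and the
filter $L_u\cap L_{u\vee z}$ of $L_u$ contains $w_0$ and $w_1$. Hence
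$w\in L_x\cap L_{u\vee z}$, and $w\in L_z$ by (5).

(11): Let $e\geqq b,c$. By (8), $e\in L_y$ for some $y\geqq x$. We use induction
on the length $n$ of a chain from $x$ to $y$ as in (3). For $n=0$ apply (9). For
$n>0$ let $z$ be the second member of the chain. By (10) there are
$w,w'\in L_x\cap L_z$ with $b\leqq w\leqq e$ and $c\leqq w'\leqq e$. By (7) and
the induction hypothesis,
\[ b+_xc\leqq w+_xw'=w+_zw'\leqq e. \]

(12): If $a\leqq_x b$ and $a\leqq_y c$, then $a,b,c\in L_{x\vee y}$ by (6), and
(11) applies.

(13): Let $a\in L_x$ and $c\in L_y$. By (1) and (3), each of $a,c$ lies above an
element of $L_{x\wedge y}$. So they have a common lower bound $o$ in
$L_{x\wedge y}$. Choose paths $o=s_{00}\sq\dots\sq s_{n0}=a$ and
$o=s_{00}\sq\dots\sq s_{0m}=c$. By (12) and (9) we can define recursively
$s_{ij}=s_{i-1,j}+s_{i,j-1}$, and we have $s_{i-1,j}\sq s_{ij}$ and
$s_{i,j-1}\sq s_{ij}$. Then $s_{ij}$ is the supremum of $s_{i0}$ and $s_{0j}$, so
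$a+c$ exists. The same construction, applied to the path $a\sq b$ and a path from
$a$ to $a+c$, gives $a+c\sq b+c$.

(14): By (8), used twice, $a+b\in L_z$ for some $z\geqq x\vee y$. Dually to the
first step of (13), $a$ and $b$ have a common upper bound $e\in L_{x\vee y}$.
Applying (8) to $a+b\leqq e$ gives $a+b\in L_{z\wedge(x\vee y)}=L_{x\vee y}$.
\qed

\hd{Theorem 2.2.} \textit{If all $L_x$ are modular, then so is $L$.}

\pf We first show:
\begin{equation}\tag{$*$}
\text{if } bc\sq c \text{ and } bc\leqq a\leqq b, \text{ then } b(a+c)=a.
\end{equation}
Take a path $bc=a_0\sq\dots\sq a_k=a$. We prove $b(a_i+c)=a_i$ by induction, the
case $i=0$ being clear. Put $c'=a_i+c$ and $t=a_{i+1}+c'$. By (13), $a_i\sq c'$,
and then $a_i\sq t$ by (12). So $[a_i,t]$ lies in some $L_x$ and is modular. It
contains $c'$ and $a_{i+1}\leqq bt$. Therefore
$bt=a_{i+1}+bt\cdot c'=a_{i+1}+bc'=a_{i+1}$.

Now suppose that $L$ contains a pentagon, that is, elements $a<b$ and $c$ with
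$a+c=b+c$ and $ac=bc$. Choose one with a path $bc=c_0\sq\dots\sq c_n=c$ of least
possible length. Clearly $n\geqq1$. Put $d=(b+c_1)c$. By (13), $b\sq b+c_1$, and
so $bc\sq d$ by the dual of (13). Since $c_1\leqq d\leqq c$ and
$d\leqq b+c_1$, we have $bd=bc$ and $(b+d)c=d$.

By $(*)$, $b(a+d)=a$, and hence $a+d<b+d$. These two elements form a pentagon
with $c$ whose least element is $d$. But
$d=d+c_1\sq d+c_2\sq\dots\sq d+c_n=c$ is a path of length $n-1$, a contradiction.
\qed

\section{The skeleton of a modular lattice}

Let $M=(M,+,\cdot)$ be modular, and write $a\Th b$ if $[ab,a+b]$ is complemented.
Recall that every subinterval of a complemented modular lattice is complemented.
A \emph{tolerance} is a reflexive and symmetric relation compatible with $+$ and
$\cdot$. The use of the tolerance in the next lemma goes back to Bandelt [3]; we
include the short proof.

\hd{Lemma 3.1.} \textit{If $[a,b]$ and $[c,d]$ are complemented, then so are
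$[a+c,b+d]$ and $[ac,bd]$. Hence $\Theta$ is a tolerance.}

\pf Put $o=a+c$, $p=b+c$ and $q=a+d$. The intervals $[o,p]$ and $[o,q]$ are
isomorphic to subintervals of $[a,b]$ and $[c,d]$, so they are complemented. Let
$z\in[o,p+q]$. Take a complement $p'$ of $zp$ in $[o,p]$ and a complement $q'$ of
$(z+p)q$ in $[o,q]$. Then $z+p'+q'=p+q$. Also
\[ z(p'+q')\leqq(z+p)(p'+q')=p'+(z+p)q'=p', \]
so $z(p'+q')=zp'=o$. Thus $[a+c,b+d]$ is complemented, and dually so is
$[ac,bd]$.

If $g\Th h$ and $g'\Th h'$, then $g+g'$ and $h+h'$ both lie in the complemented
interval $[gh+g'h',\,g+h+g'+h']$. So they are related. Meets are dual. \qed

\smallskip
We use the following theorem of Cz\'edli [6] (see also [3]). \textit{For any
tolerance of a lattice, the maximal sets of pairwise related elements are convex
sublattices. For two such sets $A,B$, exactly one such set $A\vee B$ contains all
$a+b$, and exactly one such set $A\wedge B$ contains all $ab$
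($a\in A$, $b\in B$). These operations form a lattice.}

For $\Theta$, these sets are the blocks defined in the introduction, and the
lattice is by definition $S(M)$. We write $L_x$ for the block $x\in S(M)$. By
Zorn's lemma, every set of pairwise related elements lies in a block. Cz\'edli's
theorem gives:

\st{15}{If $a\in L_x$ and $b\in L_y$, then $a+b\in L_{x\vee y}$ and
$ab\in L_{x\wedge y}$. Moreover, $x\leqq y$ if and only if $a+b\in L_y$ for all
$a\in L_x$ and $b\in L_y$; and dually.}

\textit{Proof of part (a) of the main theorem.} Let $M$ be modular and layered.
We check that its blocks form an $S(M)$-glued system. Condition (2) is trivial,
and (1) and (4) follow at once from (15).

For (3), let $x\leqq y$. By (15) there are $a\in L_x$ and $b\in L_y$ with
$a\leqq b$. Take $a=a_0\leqq\dots\leqq a_n=b$ with complemented steps, and blocks
$z_i$ containing $a_{i-1}$ and $a_i$. Put
\[ x_0=x,\qquad x_i=(x\vee z_1\vee\dots\vee z_i)\wedge y\quad(1\leqq i\leqq n),
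\qquad x_{n+1}=y. \]
This is a chain, and $a_i\in L_{x_i}\cap L_{x_{i+1}}$ for $0\leqq i\leqq n$ by
(15).

The system is reduced by the definition of blocks. In it, $a\sq b$ means that
$a\leqq b$ and $[a,b]$ is complemented. Since $M$ is layered, the transitive
closure of $\sq$ is the order of $M$. So the sum is $M$.

Conversely, let $M$ be the sum of any $S$-glued system of relatively complemented
modular lattices $L_x$. By theorems 2.1 and 2.2, $M$ is a modular lattice, and
$[a,b]$ is complemented whenever $a\sq b$. So $M$ is layered.

For uniqueness we show that $a\sq b$ whenever $[a,b]$ is complemented. We use
induction on the length of a path $a=a_0\sq\dots\sq a_n=b$, and may assume
$n\geqq 2$. The induction hypothesis gives $a\sq a_{n-1}$. Let $c$ be a
complement of $a_{n-1}$ in $[a,b]$. By the dual of (13),
$a=a_{n-1}c\sq bc=c$. By (12), $a\sq a_{n-1}+c=b$.

It follows that $a\Th b$ if and only if $a$ and $b$ lie in a common $L_x$. So the
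blocks of $M$ are the maximal cliques. If the system is reduced, then
$x\mapsto L_x$ is a bijection from $S$ onto the set of maximal cliques. By (14),
its dual, and the uniqueness in Cz\'edli's theorem, it is an isomorphism
$S\to S(M)$. \qed

\hd{Addendum 3.2.} \textit{Suppose that all blocks of a modular lattice $M$ have
finite length, and write $L_x=[0_x,1_x]$. Then $x\mapsto0_x$ is a join-embedding
and $x\mapsto1_x$ is a meet-embedding of $S(M)$ into $M$.}

\pf If $x\leqq z$, then $0_x0_z\in L_x$, so $0_x\leqq0_z$. Hence
$0_x+0_y\leqq0_{x\vee y}$, and equality holds since $0_x+0_y\in L_{x\vee y}$. If
$0_x=0_y$, then $[0_x,1_x+1_y]$ is complemented by lemma~3.1 and contains both
blocks, so $x=y$. The rest is dual. \qed

\smallskip
A modular lattice of finite length is complemented if and only if it is
atomistic. So part (a) and the addendum contain the main theorem of [10].

\smallskip
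\textit{Proof of part (b) of the main theorem.} On the set
$\mathbb N\cup\{p,q,r\}$, where $\mathbb N=\{0,1,\dots\}$, consider the usual
order of $\mathbb N$ together with $0<p$ and $n<r$ for all $n\in\mathbb N$. Add
$p<r$ to obtain the ordered set $P_1$. Add $q<r$ instead to obtain $P_2$. Let
$M_k$ be the lattice of down-sets of $P_k$.

Both lattices are completely distributive. They satisfy the descending chain
condition, since $P_k$ is a finite union of well-ordered chains. Only $P_1$ has
an element comparable to no other, and $P_k$ is recovered from the completely
join-irreducible elements of $M_k$. So $M_1\not\cong M_2$.

In $M_k$ the finite down-sets form an ideal, and the infinite ones, which are
those containing $\mathbb N$, form a filter. An interval $[D,E]$ is complemented
if and only if $E\setminus D$ is an antichain. So every block lies in the ideal
or in the filter.

Let $\beta\colon M_1\to M_2$ fix the finite down-sets and interchange $p$ and $q$
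in the infinite ones. It is an isomorphism on the ideal and on the filter. Hence
it maps the blocks of $M_1$ isomorphically onto those of $M_2$. By (15), it
preserves and reflects the order between two blocks of the same kind.

The filter of $M_1$ contains just two blocks, namely
$[\mathbb N,\mathbb N\cup\{p,q\}]$ and $[\mathbb N\cup\{p\},P_1]$. Each is closed
under taking unions with finite down-sets. By (15), each lies above all blocks in
the ideal. The same holds in $M_2$. So $\beta$ identifies the skeletons as well.
\qed

\section{The class of all skeletons}

Part (c) of the main theorem follows from the next two theorems. The first adapts
the construction of [10; Thm.~7.2].

\hd{Theorem 4.1.} \textit{Every complete lattice $S$ is isomorphic to the
skeleton of a distributive lattice all of whose intervals are finite.}

\pf Let $F$ be the lattice of finite subsets of $S$ and $F^\delta$ its dual. Let
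$M$ be the sublattice of $F\times F^\delta$ consisting of the pairs $(A,B)$ with
$a\leqq b$ for all $a\in A$ and $b\in B$. It is distributive and has finite
intervals. Put
\[ L_x=\{(A,B)\in M\mid A\subseteq(x],\ B\subseteq[x)\}. \]
These are relatively complemented lattices, and all of them contain
$(\emptyset,\emptyset)$. The set $L_x\cap L_y$ is described by
$A\subseteq(x\wedge y]$ and $B\subseteq[x\vee y)$. This gives (1)--(4). If
$(A,B)\leqq(A',B')$ in $M$, then $(A,B)\sq(A,B')\sq(A',B')$. So the sum is $M$.

The pair $(\{x\},\{x\})$ lies in $L_x$ only. A clique lies in $L_x$, where $x$ is
the supremum of the union of the first components of its members. So the system
is reduced, and $S\cong S(M)$ by part (a). \qed

\hd{Theorem 4.2.} \textit{If all intervals of a modular lattice $M$ have finite
length, then every interval of $S(M)$ is complete.}

\pf Let $\emptyset\ne Z\subseteq[x,y]$. We show that $Z$ has a supremum, and may
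assume that $Z$ is closed under $\vee$. Choose $a\in L_x$ and $b\in L_y$ with
$a\leqq b$. For $z\in Z$ and $m\in L_z$ we have $(m+a)b\in L_z$ by (15). So
$L_z\cap[a,b]$ is a nonempty sublattice, and it has a least element $c_z$.

If $z\leqq z'$, then $c_zc_{z'}\in L_z$, so $c_z\leqq c_{z'}$. As $[a,b]$ has
finite length, we may pass to a cofinal directed subset of $Z$ on which $c_z$ has
a constant value $c$.

For blocks $u,v$ that contain $c$, the following are equivalent:
\begin{itemize}
\item[(i)] $u\leqq v$;
\item[(ii)] every element of $L_u$ above $c$ lies in $L_v$;
\item[(iii)] every element of $L_v$ below $c$ lies in $L_u$.
\end{itemize}
Indeed, (i) implies (ii) by (1). Assume (ii), and let $m\in L_u$ and $m'\in L_v$.
Then $m'\leqq m+m'\leqq(m+c)+m'\in L_v$, so $m+m'\in L_v$, and (i) follows from
(15). The equivalence of (i) and (iii) is dual.

Let $D$ be the set of elements $\leqq c$ that lie in all $L_z$ $(z\in Z)$. Let
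$U$ be the set of elements $\geqq c$ that lie in some $L_z$. Since $Z$ is
directed, (ii) shows that $D\cup U$ is a clique. So it lies in a block $L_s$, and
$s$ is an upper bound of $Z$ by (ii).

Let $v$ be any upper bound of $Z$. By (5), $L_{v\wedge s}$ contains $c$. By
(iii), its elements below $c$ lie in $D$, hence in $L_s$. By (iii) again,
$s\leqq v\wedge s$. Thus $s=\sup Z$. \qed

\smallskip
Now let $M$ be modular and locally finite with finite covers. If $a$ and $b$ lie
in a common block, then $a+b$ is $a$ or a join of upper neighbors of $a$, and
dually. So the blocks are finite, and they are the maximal complemented intervals
considered in [11]. Worley asks whether every lattice that is locally finite with
finite covers is the skeleton of such an $M$.

\hd{Theorem 4.3.} \textit{The set
$S=\{(i,j)\in\mathbb N^2\mid i=0\text{ or }j=0\text{ or }i=j\}$, ordered
componentwise, is a lattice which is locally finite with finite covers. It is not
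the skeleton of any modular lattice whose blocks have finite length.}

\pf The set $S$ is closed under componentwise minima, is directed, and has finite
principal ideals. So it is a locally finite lattice. Each element has at most two
upper and three lower neighbors.

Suppose that $S=S(M)$, where $M$ is modular and its blocks have finite length.
For $n\geqq1$ put $x=(1,0)$, $y=(n,0)$ and $z=(0,n)$. Then
$x\leqq y\leqq x\vee z=(n,n)$ and $y\wedge z\leqq x$. By addendum~3.2,
$0_x\leqq0_y\leqq0_x+0_z$. Modularity and (15) give
\[ 0_y=0_x+0_y0_z\leqq0_x+1_{y\wedge z}\leqq1_x. \]
So $L_x$ contains the infinite chain of all $0_{(n,0)}$ with $n\geqq 1$, a
contradiction. \qed

\section{Skeletons of modular lattices of finite length}

We first turn the problem into one about embeddings.

\hd{Proposition 5.1.} \textit{Let $S$ be a lattice of finite length in which $1$
is a join of atoms. Then $S$ is the skeleton of a modular lattice $M$ of finite
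length if and only if $S$ has a join-embedding and a meet-embedding into
complemented modular lattices of finite length. In that case, $S$ has a
join-embedding into a block of $M$.}

\pf Let $S=S(M)$. For an atom $x$, the set $L_0\cap L_x$ is an ideal of $L_x$ by
(1) and (3), so $0_x\in L_0$. By addendum~3.2, $0_1\in L_0$, and then
$1_0\in L_1$ by (1). By convexity, $x\mapsto0_x$ maps $S$ into $L_0$, and
$x\mapsto1_x$ maps $S$ into $L_1$.

Conversely, let $\varphi\colon S\to K$ be a join-embedding and
$\psi\colon S\to K'$ a meet-embedding of the stated kind. Put
$L_x=[\varphi x,1]\times[0,\psi x]\subseteq K\times K'$. Then
\[ L_x\cap L_y=[\varphi(x\vee y),1]\times[0,\psi(x\wedge y)]\neq\emptyset, \]
which gives (1)--(4). Also $L_x\subseteq L_y$ forces $x=y$, so the system is
reduced. Chains of its sum are chains of $K\times K'$, so the sum has finite
length. Now apply part (a). \qed

\smallskip
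The next lemma uses the method of Alon and Szegedy [1]. Bipartite statements of
this kind were proved by Balla [2] over the reals and by Haviv, Mattheus,
Milojevi\'c and Wigderson [9] over fields of positive characteristic. We need one
family of vectors that serves in every characteristic, and we want explicit
constants.

\hd{Lemma 5.2.} \textit{For every $n\geqq 1$ there are an integer $r$, a finite
set $I$ with $|I|>nr$, and vectors $u_i,v_i\in\mathbb Z^r\ (i\in I)$ such that:}
\st{16}{$\langle u_i,v_i\rangle=1$ for all $i\in I$.}
\st{17}{There are no disjoint sets $P,Q\subseteq I$ with $|P|=25$ and $|Q|=72$
such that $\langle u_i,v_j\rangle\neq0$ for all $i\in P$ and $j\in Q$.}

\textit{Proof.} Let $t=2^{18}$. Define a random pair $(u,v)$ of vectors in
$\mathbb Z^t$ as follows. Choose an ordered pair $(\alpha,\beta)$ of distinct
coordinates uniformly, and put $v=e_\alpha-e_\beta$. Let $u_\alpha=1$ and
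$u_\beta=0$, and let the other coordinates of $u$ be independent and uniform in
$\{0,1\}$. Then $\langle u,v\rangle=1$. The probability that $u$ equals a given
vector with $k$ ones is
\[ \frac{k(t-k)}{t(t-1)}\,2^{2-t}\leqq\frac{t}{t-1}\,2^{-t}. \]

Take $25+72$ independent pairs. Let $q$ be the probability that each of the first
$25$ vectors $u$ has nonzero product with each of the last $72$ vectors $v$. We
claim that
\begin{equation}\tag{18} q<t^{-96}. \end{equation}
By the bound above, $q\leqq(t/(t-1))^{25}q_0$, where $q_0$ is the same
probability with the $25$ vectors $u$ uniform in $\{0,1\}^t$.

Regard the $72$ pairs $(\alpha,\beta)$ as edges of a graph on $\{1,\dots,t\}$,
inserted one at a time. Let $\rho$ be the number of edges that join two different
components when they are inserted. These edges form a forest. So a uniform $u$
separates the ends of all $72$ edges with probability at most $2^{-\rho}$. Hence
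$q_0$ is at most the expectation of $2^{-25\rho}$.

A graph with $j-1$ edges has at most $j(j-1)$ ordered pairs of distinct vertices
in a common component. So, whatever the earlier edges are, the $j$-th edge fails
to increase $\rho$ with probability at most $j(j-1)/(t(t-1))$. Using the
inequality of the arithmetic and geometric means, we obtain
\begin{align*}
q_0&\leqq\prod_{j=1}^{72}\Bigl(2^{-25}+\frac{j(j-1)}{t(t-1)}\Bigr)
\leqq\Bigl(2^{-25}+\frac{72^2-1}{3t(t-1)}\Bigr)^{72}\\
&<\Bigl(\frac{2048+1728}{2^{36}}\Bigr)^{72}
=\Bigl(\frac{59}{64}\Bigr)^{72}2^{-24\cdot72}
=\Bigl(\frac{59}{64}\Bigr)^{72}t^{-96}.
\end{align*}
Since $t/(t-1)<64/59$, this proves (18).

Now put $r=t^m$ and $N=(2n+2)r$, with $m$ to be chosen. For each $i=1,\dots,N$
take $m$ random pairs $(u,v)$, all independent. Let $u_i\in\mathbb Z^r$ be the
tensor product of their first members and $v_i\in\mathbb Z^r$ that of their
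second members. Inner products of tensor products multiply. So (16) holds, and a
given pair $(P,Q)$ violates (17) with probability $q^m$. The expected number of
violating pairs is at most
\[ N^{97}q^m=N(2n+2)^{96}(qt^{96})^m. \]
By (18) this is less than $N/2$ for large $m$. Fix an outcome with fewer than
$N/2$ violating pairs, and delete one index from each. More than $N/2>nr$ indices
remain. \qed

\smallskip
We also use the classical structure theorem (see [4; Chap.~IV] and
[5; Chap.~13]). \textit{A complemented modular lattice of finite length is a
direct product of finitely many lattices, each of which either has length at most
$3$ or is the subspace lattice of a finite-dimensional vector space over a
division ring.}

\hd{Theorem 5.3.} \textit{For every $n\geqq1$ there is a finite lattice $T_n$ of
length at most $99$ that has no join-embedding into a complemented modular
lattice of length at most $n$.}

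\pf Take $r$, $I$, $u_i$, $v_i$ from lemma~5.2, and a set $Y$ with $3n+3$
elements. Let $E$ be the disjoint union of $I$ and $I\times Y$. For $j\in I$ and
$X\subseteq Y$ with $|X|\leqq3$, put
\[ N_j=\{i\in I\mid i\neq j,\ \langle u_i,v_j\rangle\neq0\},\qquad
F(j,X)=N_j\cup(\{j\}\times X). \]
Let $T_n$ be the lattice of all intersections of sets $F(j,X)$, including the
empty intersection $E$. Let $p_i$ be its least member containing $i\in I$. The
following are immediate.

\st{19}{If $i\in N_j$, then $p_i\leqq F(j,X)$. If $X\neq\emptyset$, then
$p_j\vee F(j,X)=E$.}
\st{20}{$F(j,X)\vee F(j,X')$ equals $F(j,X\cup X')$ if $|X\cup X'|\leqq3$, and
equals $E$ otherwise.}

\emph{The length of $T_n$.} A member of $T_n$ is either $E$, or a set $F(j,X)$
with $X\neq\emptyset$, or the intersection of a nonempty family of sets $N_j$. A
chain contains at most three members of the second kind. Let
$Z_0\subsetneq\dots\subsetneq Z_k$ be members of the third kind, and put
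$Q_c=\{j\mid Z_c\subseteq N_j\}$. Then
$Q_0\supsetneq\dots\supsetneq Q_k\neq\emptyset$. So $|Z_c|\geqq c$ and
$|Q_c|\geqq k-c+1$. Also $Z_c$ and $Q_c$ are disjoint, since $j\notin N_j$. If
$k\geqq96$, then $Z_{25}$ and $Q_{25}$ contain sets that violate (17). So a chain
has at most $1+3+96=100$ members, and $T_n$ has length at most $99$.

Suppose now that $\varphi\colon T_n\to K$ is a join-embedding, where $K$ is
complemented, modular and of length at most $n$. Write $K=\prod K_s$ as in the
structure theorem, with nontrivial factors of lengths $n_s$. Then
$\sum n_s\leqq n$. Let $\varphi_s$ be the components of $\varphi$. Call $s$
\emph{small} if $n_s\leqq3$.

\emph{Elimination of the small factors.} Fix $j\in I$. We find a three-element
set $X$ such that $\varphi_sF(j,X)=\varphi_sE$ for all small $s$. Start with
$X=\emptyset$ and add one element at a time, three times.

At each stage consider the small $s$ with $\varphi_sF(j,X)\neq\varphi_sE$. By
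(20), for each such $s$ at most three elements $y\in Y$ satisfy
$\varphi_sF(j,\{y\})\leqq\varphi_sF(j,X)$. Since $|Y|=3n+3$, we can add to $X$ a
new element $y$ which is exceptional for none of these $s$. This strictly raises
$\varphi_sF(j,X)$ for each of them. After three stages, for each small $s$,
either $\varphi_sE$ has been reached or $\varphi_sF(j,X)$ has been raised three
times. In the latter case it is the largest element of $K_s$, and so again equals
$\varphi_sE$.

Write $F_j$ for the resulting set $F(j,X)$. Since $\varphi$ is injective, there
is an index $s(j)$, necessarily not small, with
$\varphi_{s(j)}F_j\neq\varphi_{s(j)}E$. By (19),
\begin{equation}\tag{21}
\varphi_{s(j)}\,p_j\nleqq\varphi_{s(j)}F_j .
\end{equation}

\emph{The rank bound.} This is Haemers' argument [8], which does not need
commutativity. Fix an index $s$ that is not small, and put
$J_s=\{j\mid s(j)=s\}$. The factor $K_s$ is the subspace lattice of a vector
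space $V$ of dimension $n_s$ over a division ring. By (21), for $j\in J_s$ there
are a vector $w_j\in\varphi_sp_j$ and a linear form $f_j$ on $V$ such that $f_j$
vanishes on $\varphi_sF_j$ and $f_j(w_j)=1$.

Let $i,j\in J_s$ be distinct. Either $\langle u_i,v_j\rangle=0$, or $i\in N_j$.
In the second case $f_j(w_i)=0$ by (19). With (16) we get
\[ \langle u_i,v_j\rangle\,f_j(w_i)=\delta_{ij}\qquad(i,j\in J_s). \]
Integers are central in the division ring. So the left side is the value of the
linear form $(z_1,\dots,z_r)\mapsto\sum_kv_{jk}f_j(z_k)$ at the vector
$(u_{i1}w_i,\dots,u_{ir}w_i)$ of $V^r$. These vectors are therefore linearly
independent, and $|J_s|\leqq rn_s$. Summing over $s$ gives $|I|\leqq rn$, contrary
to lemma~5.2. \qed

\smallskip
The \emph{horizontal sum} of a family of bounded lattices is obtained from their
disjoint union by identifying all least elements and identifying all largest
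elements. Each summand is a sublattice of it.

\smallskip
\textit{Proof of part (d) of the main theorem.} Let $S$ be the horizontal sum of
all $T_n$. It is countable and has length at most $99$. Its largest element is
the join of two atoms from different summands. Suppose that $S$ is the skeleton
of a modular lattice of finite length. By proposition~5.1, $S$ has a
join-embedding into a complemented modular lattice of some finite length $n$.
Restricting it to $T_n$ contradicts theorem~5.3. \qed

\smallskip
The same argument, applied to the horizontal sum of two copies of $T_n$, shows
that the length of the lattice in [10; Thm.~7.2] cannot be bounded in terms of
the length of its skeleton, even if distributivity is given up.

\hd{Consequence 5.4.} \textit{For every $n$ there is a finite lattice $S$ of
length at most $99$ such that every modular lattice of finite length with
skeleton $S$ has a block of length greater than $n$.}

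\smallskip
Lattices of length at most $2$ are modular, so by [10; Thm.~7.3] they are
skeletons of modular lattices of finite length. We do not know whether the same
is true of all lattices of length $3$. The constant $99$ has not been optimized.

\section*{References}

\begin{enumerate}
\item[1.] Alon, N., Szegedy, M.: Large sets of nearly orthogonal vectors.
Graphs Combin.\ \textbf{15}, 1--4 (1999).
\item[2.] Balla, I.: Orthonormal representations, vector chromatic number, and
extension complexity. Bull.\ London Math.\ Soc.\ \textbf{56} (2024).
\item[3.] Bandelt, H.-J.: Tolerance relations on lattices. Bull.\ Austral.\
Math.\ Soc.\ \textbf{23}, 367--381 (1981).
\item[4.] Birkhoff, G.: Lattice Theory, third edition. Providence: Amer.\ Math.\
Soc.\ 1967.
\item[5.] Crawley, P., Dilworth, R.\,P.: Algebraic Theory of Lattices. Englewood
Cliffs: Prentice-Hall 1973.
\item[6.] Cz\'edli, G.: Factor lattices by tolerances. Acta Sci.\ Math.\
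(Szeged) \textbf{44}, 35--42 (1982).
\item[7.] Day, A., Herrmann, C.: Gluings of modular lattices. Order \textbf{5},
85--101 (1988). Corrigendum by C.~Herrmann, Order \textbf{23}, 169--171 (2006).
\item[8.] Haemers, W.: On some problems of Lov\'asz concerning the Shannon
capacity of a graph. IEEE Trans.\ Inform.\ Theory \textbf{25}, 231--232 (1979).
\item[9.] Haviv, I., Mattheus, S., Milojevi\'c, A., Wigderson, Y.: Larger nearly
orthogonal sets over finite fields. arXiv:2404.01057 (2024).
\item[10.] Herrmann, C.: $S$-verklebte Summen von Verb\"anden. Math.\ Z.\
\textbf{130}, 255--274 (1973). English translation by D.\,R.~Worley: $S$-glued
sums of lattices, arXiv:2409.10738 (2024).
\item[11.] Worley, D.\,R.: On the structure of modular lattices --- Unique gluing
and dissection. arXiv:2502.08934 (2025).
\end{enumerate}

\end{document}
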